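\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\oF}{\overline{\mathcal{F}}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\bmo}{\mathrm{BMO}}
\newcommand{\sli}{\mathrm{sl}}

\title{A short proof of the weighted BMO-estimates\\ for backward stochastic differential equations}
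\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Geiss and Ylinen bounded the conditional $L_p$-variation of the solution $(Y,Z)$ to a Lipschitz, sub-quadratic or quadratic BSDE in terms of its data. We prove their theorem by comparing $(Y,Z)$ with a solution that is driven by the same Brownian motion and whose $Z$-component vanishes on the given interval. Only textbook stochastic calculus is used. The argument also allows more exponents $p$ and gives constants independent of the dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion on a finite interval $[0,T]$. This note concerns the real-valued backward stochastic differential equation (BSDE)
\begin{equation}\label{eq:bsde}
 Y_r=\xi+\int_r^T f(v,Y_v,Z_v)\,dv-\int_r^T Z_v\,dW_v,\qquad r\in[0,T].
\end{equation}
The terminal value $\xi$ is a functional of $W$. The generator $f$ is predictable for fixed $(y,z)$, is Lipschitz in $y$, and may grow quadratically in $z$. A solution consists of a continuous adapted $Y$ and a predictable $Z$ that satisfy \eqref{eq:bsde} and $\E\sup_r|Y_r|^2+\E\int_0^T|Z_r|^2dr<\infty$.

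The linear, Lipschitz and quadratic theories go back to Bismut \cite{Bis}, Pardoux and Peng \cite{PP}, and Kobylanski \cite{Kob}, respectively. The main theorem of Geiss and Ylinen \cite[Theorem 3.7]{GY20} says that the solution moves little on a time interval if the data $(\xi,f)$ depend little on the Brownian increments in that interval. The estimate is conditional. Together with the weighted John--Nirenberg theorem of \cite{G05} it yields the tail estimates of \cite{GY20}.

Our result is a short proof of this theorem, which we restate in a slightly stronger form as Theorem \ref{thm:main}. To estimate the solution on $[u,t]$ we proceed in three steps.
\begin{itemize}
\item[--] {\sc Step 1}: Keep $(Y,Z)$ after time $t$. On $[u,t]$ set $Z=0$ and solve the remaining ordinary differential equation backwards from $Y_t$. The new pair satisfies \eqref{eq:bsde} on $[u,T]$, but it anticipates the increments of $W$ on $[u,t]$.
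\item[--] {\sc Step 2}: Replace these increments by an independent copy \emph{that is known at time $0$}. The pair becomes adapted. It is still driven by $W$, because its integrand vanishes where the path was changed.
\item[--] {\sc Step 3}: Subtract this pair from $(Y,Z)$ and apply the a priori estimate for linear BSDEs. On $[u,t]$ the difference of the integrands is $Z$ itself.
\end{itemize}

\noindent\underline{Relation to \cite{GY20} and \cite{GY21}:}
The idea of studying a BSDE by resampling increments is due to C.~Geiss, S.~Geiss and Gobet \cite{GGG}. It was developed into a theory of decoupling operators in the memoir \cite{GY21}, on which the later papers \cite{GZ,Zhou,G26} also build. In \cite{GY20,GY21} the independent copy is revealed as time passes, so that one compares equations driven by two different Brownian motions.

The proof in \cite{GY20}, which is the only one we know of, imports from \cite{GY21} these operators, the transference theorem for equations (Theorem 3.3), an a priori estimate (Lemma 5.26), and the stability theorem for two driving Brownian motions (Theorem 6.3). It then develops conditional and function-space valued decoupling inequalities in its Section 4.4 and Appendix B. We use none of these results. Steps 1 and 2, which are the new point, remove the second driving Brownian motion. Resampling is composition with one explicit map, and the triangle inequality takes the place of the decoupling inequalities. From \cite{GY20} we keep two routine devices: multiplying the equation by an indicator, and discretizing a stopping time.

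\medskip
\noindent\underline{Relation to work on linear BSDEs:}
Our one analytic tool, Proposition \ref{prop:linear}, is of a known type. The bound for the first component follows the method of Briand and Confortola \cite{BC}; see also \cite{AIR}. Slicing and Fefferman's inequality are used as in \cite{DT} and \cite[Chapter 5]{GY21}. We give the complete proof, including the two inequalities behind it. In particular, Kazamaki's reverse H\"older inequality \cite[Theorem 3.1]{Kaz} is replaced by one application of It\^o's formula.

\medskip
Section \ref{sec:prelim} fixes the notation and states the linear estimate, and Section \ref{sec:result} states the theorem. Steps 1 and 2 are carried out in Section \ref{sec:resampling}, and Step 3 in Section \ref{sec:proof}. The appendix proves the linear estimate.

\section{Preliminaries}\label{sec:prelim}

Equation \eqref{eq:bsde} is posed on a complete space $(\Omega,\cF,\P)$ with the augmented natural filtration $(\cF_r)_{r\in[0,T]}$ of $W$, and $\cF=\cF_T$.

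In this section and in the appendix we allow, more generally, the augmentation of $\mathcal I\vee\sigma(W_v:v\le r)$, where the $\sigma$-algebra $\mathcal I$ is independent of $W$. The usual conditions still hold, and every square integrable martingale still has the form $M_0+\int m\,dW$. Indeed, It\^o's representation theorem applies to the product of a bounded $\mathcal I$-measurable and a bounded $\sigma(W)$-measurable variable, and these products are total in $L_2$. The facts of stochastic calculus that we use without reference can be found in \cite{RY}.

\begin{notation}\hfill
\begin{enumerate}[(1)]
\item $\E^{\cG}$ is the conditional expectation given $\cG$, and $\|\cdot\|_p$ is the norm of $L_p$.
\item For processes on $[u,T]$ we put $y^*:=\sup_{r\in[u,T]}|y_r|$ and $S(z):=(\int_u^T|z_r|^2dr)^{1/2}$. The Burkholder--Davis--Gundy (BDG) inequality reads $\|(\int z\,dW)^*\|_p\le B_p\|S(z)\|_p$ for $p\ge1$, with $B_p$ depending only on $p$.
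\item For $0\le u\le t\le T$ we put
\[ \cG_u^t:=\sigma(W_r:r\le u)\vee\sigma(W_r-W_t:r\ge t),\qquad \cH_u^t:=\mathcal B([0,T])\otimes\cG_u^t. \]
\item For $p>1$ we put $\kappa(p):=(1-\frac1p)\sqrt{\log(p+1)}$.
\end{enumerate}
\end{notation}

\begin{definition}[cf.\ \cite{GY20,GY21}]
The BMO-norm and the sliceable numbers of a predictable process $b$ are
\[
 \|b\|_\bmo:=\sup_{r\in[0,T]}\Big\|\E^{\cF_r}\int_r^T|b_v|^2dv\Big\|_\infty^{1/2},
 \qquad
 \sli_n(b):=\inf\max_{1\le k\le n}\|1_{(\tau_{k-1},\tau_k]}\,b\|_\bmo ,
\]
where the infimum runs over the stopping times $0=\tau_0\le\dots\le\tau_n=T$.
\end{definition}

Both quantities increase with $|b|$, and
\begin{equation}\label{eq:slices}
 \|b\|_\bmo\le n\,\sli_n(b),\qquad \sli_n(1)\le\sqrt{T/n},\qquad
 \sli_{nm}(b+\tilde b)\le\sli_n(b)+\sli_m(\tilde b).
\end{equation}
For the last inequality, intersect the intervals of two partitions $(\tau_k)$ and $(\sigma_l)$. That is, use the stopping times $(\sigma_l\vee\tau_{k-1})\wedge\tau_k$ in the lexicographic order of $(k,l)$.

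The next two statements are proved in the appendix. The first is a form of Fefferman's inequality; see \cite{BB} and \cite[Lemma 1.6]{DT}.

\begin{lemma}\label{lem:fefferman}
Let $p\in[2,\infty)$, and let $b,z$ be predictable processes on $[0,T]$ with $\|b\|_\bmo<\infty$ and $S(z)\in L_p$. Then
$\big\|\int_0^T|b_r||z_r|\,dr\big\|_p\le p\,\|b\|_\bmo\|S(z)\|_p$.
\end{lemma}

\begin{proposition}\label{prop:linear}
Let $p\in[2,\infty)$, $L\ge0$ and $u\in[0,T]$, and let $b\ge0$ be predictable with $\sli_n(b)<K<\kappa(p)$. Let $y$ be continuous and adapted, and let $z$, $g$ and $\delta\ge0$ be predictable. Suppose that $y^*,S(z)\in L_p$ and that, on $[u,T]$,
\[
 y_r=y_T+\int_r^Tg_v\,dv-\int_r^Tz_v\,dW_v,\qquad |g|\le\delta+L|y|+b|z|.
\]
Then, with a constant $c$ depending only on $(T,p,L,n,K)$,
\[
 \|y^*\|_p+\|S(z)\|_p\le c\,\Big\||y_T|+\int_u^T\delta_r\,dr\Big\|_p .
\]
\end{proposition}

\section{Weighted BMO-estimates}\label{sec:result}

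Fix a solution $(Y,Z)$ of \eqref{eq:bsde}, numbers $p\in[2,\infty)$ and $\theta\in[0,1]$, and times $0\le s<t\le T$. The conditions below are those of \cite{GY20}, with the same labels.
\begin{enumerate}[({C}1)]
\item For some $L_y,L_z\ge0$ and all arguments,
\[ |f(r,\omega,y_0,z_0)-f(r,\omega,y_1,z_1)|\le L_y|y_0-y_1|+L_z(1+|z_0|+|z_1|)^\theta|z_0-z_1|. \]
\item $\int_0^T|f(r,0,0)|\,dr\in L_p$.
\item $(\int_0^T|Z_r|^2dr)^{1/2}\in L_p$.
\item $\||Z|^\theta\|_\bmo<\infty$, and $\sli_N(|Z|^\theta)\le s_N$ for a given non-increasing sequence $(s_N)_{N\ge1}$ in $[0,\infty)$ with limit $s_\infty$.
\end{enumerate}

\begin{assumption}
The processes $(w_u^\xi)_{u\in[s,t]}$ and $(w_u^f)_{u\in[s,t]}$ are non-negative and c\`adl\`ag, their $p$-th powers are supermartingales, and for every $u\in[s,t]$,
\begin{enumerate}
\item[(C5)] $\E^{\cF_u}|\xi-\E^{\cG_u^t}\xi|^p\le(w_u^\xi)^p$,
\item[(C6)] $\E^{\cF_u}\big(\int_u^T\sup_{y,z}|f(r,y,z)-(\E^{\cH_u^t}f)(r,y,z)|\,dr\big)^p\le(w_u^f)^p$.
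\end{enumerate}
Here $\E^{\cH_u^t}f$ is the conditional expectation on $[0,T]\times\Omega$, in a version that is $\cH_u^t$-measurable and continuous in $(y,z)$. Only these two properties of it will be used.
\end{assumption}

For $u\in[s,t]$ we write $w_u^{\xi,f}:=\big((w_u^\xi)^p+(w_u^f)^p\big)^{1/p}$ and
\[
 R_u:=\Big(\int_u^t|f(r,0,0)|\,dr\Big)^p+(t-u)^p\Big(|\xi|+\int_t^T|f(r,0,0)|\,dr\Big)^p.
\]

\begin{theorem}\label{thm:main}
Assume {\rm(C1)--(C6)} and
\begin{equation}\label{eq:range}
 2L_zs_\infty<\kappa(p).
\end{equation}
There is a constant $C$, depending only on $(T,p,L_y,L_z,(s_N)_{N\ge1})$, such that every stopping time $\tau:\Omega\to[s,t]$ satisfies
\begin{align*}
 \mathbf{(i)}&\qquad \E^{\cF_\tau}\sup_{r\in[\tau,t]}|Y_r-Y_\tau|^p\le C\big((w_\tau^{\xi,f})^p+\E^{\cF_\tau}R_\tau\big),\\
 \mathbf{(ii)}&\qquad \E^{\cF_\tau}\Big(\int_\tau^t|Z_r|^2dr\Big)^{p/2}\le C\,(w_\tau^{\xi,f})^p .
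\end{align*}
\end{theorem}

We first record the integrability of $Y$.

\begin{lemma}\label{lem:integrable}
Under {\rm(C1)--(C4)} one has $\sup_{r\in[0,T]}|Y_r|\in L_p$. In particular, $\xi\in L_p$.
\end{lemma}

\begin{proof}
By (C1),
\begin{equation}\label{eq:growth}
 |f(r,Y_r,Z_r)|\le|f(r,0,0)|+L_y|Y_r|+L_z(1+|Z_r|^\theta)|Z_r|.
\end{equation}
Reading \eqref{eq:bsde} forwards from the constant $Y_0$, we obtain from Gronwall's lemma
\[
 Y^*\le e^{L_yT}\Big(|Y_0|+\int_0^T|f(r,0,0)|\,dr+L_z\int_0^T(1+|Z_r|^\theta)|Z_r|\,dr+\Big(\int Z\,dW\Big)^*\Big).
\]
The right-hand side is in $L_p$ by (C2)--(C4), Lemma \ref{lem:fefferman} and the BDG inequality.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 3.7]{GY20}, for the following two reasons.
\begin{enumerate}[(1)]
\item With $q=p/(p-1)$, the hypothesis $p>p_{\rm(C4)}$ of that theorem amounts, for $p\ge2$, to
\[
 2\sqrt2\,L_zs_\infty<\Phi(q):=\Big(1+\frac1{q^2}\log\Big(1+\frac1{2q-2}\Big)\Big)^{1/2}-1.
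\]
Since $1+\frac1{2q-2}=\frac{p+1}2$ and $\sqrt{1+x}-1\le\sqrt x$, we have $\Phi(q)<\kappa(p)$, and \eqref{eq:range} follows. For $p=2$, for instance, the bound required of $L_zs_\infty$ is about $0.017$ in \cite{GY20} and about $0.26$ here.
\item The bracket in (i) is the $p$-th power of the weight $w_{p,s,\tau,t}$ of \cite{GY20}. Indeed, $R$ is continuous and dominated by $R_s\in L_1$. Hence the c\`adl\`ag version of $(\E^{\cF_u}R_u)_u$ is the optional projection of $R$, and its value at $\tau$ is $\E^{\cF_\tau}R_\tau$.
\end{enumerate}
\end{remark}

\section{Resampling}\label{sec:resampling}

\subsection{Setting}

Every random variable agrees almost surely with a Borel function of $W$, and every predictable process is indistinguishable from a predictable functional of $W$. This includes $f$, viewed as a process in the Polish space $C(\R^{1+d})$. We may therefore assume that $\Omega$ is the space of continuous paths starting at $0$, that $\P$ is Wiener measure, and that $W$ is the coordinate process.

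Fix $u\in[s,t)$. Equip $\oO:=\Omega\times\Omega$ with the completed measure $\P\otimes\P$, and let $\oF_r$ be the augmentation of $\cF_r\otimes\cF_T$. Thus the whole second coordinate is known at time $0$. Objects on $\Omega$, in particular $W$, are regarded as functions of the first coordinate. Then $(\oF_r)$ is a filtration of the kind allowed in Section \ref{sec:prelim}, and $\E^{\oF_r}X=\E^{\cF_r}X$ for integrable $X$ on $\Omega$.

Define $\pi:\oO\to\Omega$ by
\[
 \pi(\omega,\eta)_r:=
 \begin{cases}
  \omega_r, & 0\le r\le u,\\
  \omega_u+(\eta_r-\eta_u), & u\le r\le t,\\
  \omega_u+(\eta_t-\eta_u)+(\omega_r-\omega_t), & t\le r\le T.
 \end{cases}
\]
For a random variable, process or generator $X$ on $\Omega$ we write $X':=X\circ\pi$. Being a composition, this operation commutes with all pathwise operations, such as suprema and $dr$-integrals.

\subsection{Basic properties}

\begin{lemma}\label{lem:pi}\hfill
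\begin{enumerate}[{\rm(i)}]
\item $X'$ has the same law as $X$. If $X$ is $\cG_u^t$-measurable, then $X'=X$.
\item If $X$ is $\cF_r$-measurable, then $X'$ is $\oF_r$-measurable, so predictable processes and stopping times are preserved. If $X$ is $\cF_t$-measurable, then $X'$ is even $\oF_u$-measurable.
\item $(\int_r^TZ\,dW)'=\int_r^TZ'\,dW$ for $r\in[t,T]$.
\item $\sli_n(1_{(t,T]}b')\le\sli_n(b)$ for predictable $b$ on $\Omega$, where the left-hand side refers to $(\oF_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The path $\pi$ is assembled from independent Brownian pieces, so its law is $\P$. The variables generating $\cG_u^t$ are unchanged by $\pi$.

(ii) The path $\pi|_{[0,r]}$ is $\oF_r$-measurable, and $\pi|_{[0,t]}$ is $\oF_u$-measurable. Null sets pull back to null sets by (i).

(iii) After time $t$ the paths $\pi$ and $W$ have the same increments. This proves the identity for simple integrands. The general case follows from (i) and It\^o's isometry.

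(iv) For $X\ge0$ and $r\ge t$ we have $\E^{\oF_r}X'=(\E^{\cF_r}X)'$, because both sides are obtained by fixing $\pi|_{[0,r]}$ and integrating out the increments after $r$. Hence $\|1_{(t,T]}b'\|_\bmo\le\|b\|_\bmo$; for times $r<t$ in the definition of the norm, condition on $\oF_t$ first. Apply this to each slice $1_{(\tau_{k-1},\tau_k]}b$, and use the partition $(\tau_k')$.
\end{proof}

\subsection{The comparison solution}

On $\Omega$ put $\widetilde Z:=1_{(t,T]}Z$, and put $\widetilde Y:=Y$ on $[t,T]$. On $[u,t]$ let $\widetilde Y$ be the pathwise solution of
\begin{equation}\label{eq:ode}
 \widetilde Y_r=Y_t+\int_r^tf(v,\widetilde Y_v,0)\,dv .
\end{equation}
By (C1) and (C2), Picard iteration gives this solution and shows that it is $\cF_t$-measurable. The integrand is bounded by $|f(v,0,0)|+L_y|Y_t|+L_y|\widetilde Y_v-Y_t|$, so Gronwall's lemma yields
\begin{equation}\label{eq:osc}
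 O:=\sup_{r\in[u,t]}|\widetilde Y_r-Y_t|\le e^{L_yT}\Big(\int_u^t|f(r,0,0)|\,dr+L_y(t-u)|Y_t|\Big).
\end{equation}

\begin{lemma}\label{lem:comparison}
Assume {\rm(C1)--(C4)}. On $[u,T]$ the process $\widetilde Y'$ is continuous and $(\oF_r)$-adapted, $\widetilde Z'$ is predictable, $(\widetilde Y')^*$ and $S(\widetilde Z')$ belong to $L_p$, and
\begin{equation}\label{eq:comparison}
 \widetilde Y_r'=\xi'+\int_r^Tf'(v,\widetilde Y_v',\widetilde Z_v')\,dv-\int_r^T\widetilde Z_v'\,dW_v .
\end{equation}
\end{lemma}

\begin{proof}
Measurability follows from Lemma \ref{lem:pi}(ii); in particular $\widetilde Y_r'$ is $\oF_u$-measurable for $r\in[u,t]$. Integrability follows from (C3), \eqref{eq:osc}, and Lemmas \ref{lem:integrable} and \ref{lem:pi}(i). For $r\ge t$, equation \eqref{eq:comparison} is \eqref{eq:bsde} composed with $\pi$, by Lemma \ref{lem:pi}(iii). Composing \eqref{eq:ode} with $\pi$ extends it to $[u,t]$, where $\widetilde Z'=0$.
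\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By \eqref{eq:range} we can choose $N$ and $K$, depending only on $(T,p,L_z,(s_N)_{N\ge1})$, such that
\[ L_z\big(\sqrt{T/N}+2s_N\big)<K<\kappa(p). \]
Let $c$ be the constant of Proposition \ref{prop:linear} for $(T,p,L_y,N^3,K)$. We first fix $u\in[s,t)$ and $A\in\cF_u$, and work on $\oO$. Up to a null set $A$ belongs to $\cG_u^t$, so Lemma \ref{lem:pi}(i) gives
\begin{equation}\label{eq:samelaw}
 \|1_AX'\|_p=\|1_AX\|_p\qquad\text{for every random variable $X$ on $\Omega$.}
\end{equation}

\medskip\noindent\textbf{The estimate for $Z$.}
Subtract \eqref{eq:comparison} from \eqref{eq:bsde} and multiply by $1_A$. By (C1), the processes
\[ y:=1_A(Y-\widetilde Y'),\qquad z:=1_A(Z-\widetilde Z') \]
satisfy on $[u,T]$ an equation as in Proposition \ref{prop:linear}, with $L=L_y$ and
\[
 \delta_r:=1_A\big|(f-f')(r,\widetilde Y_r',\widetilde Z_r')\big|,\qquad
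 b:=L_z\big(1+|Z|^\theta+1_{(t,T]}|Z'|^\theta\big).
\]
We have $y^*,S(z)\in L_p$ by (C3) and Lemmas \ref{lem:integrable} and \ref{lem:comparison}. We have $\sli_{N^3}(b)<K$ by \eqref{eq:slices}, (C4) and Lemma \ref{lem:pi}(iv). Put
\[
 \Delta:=|\xi-\E^{\cG_u^t}\xi|+\int_u^T\sup_{x\in\R^{1+d}}|f(r,x)-(\E^{\cH_u^t}f)(r,x)|\,dr .
\]
Both $\E^{\cG_u^t}\xi$ and $(\E^{\cH_u^t}f)(r,x)$ are $\cG_u^t$-measurable, hence unchanged by $\pi$. The triangle inequality therefore gives $|y_T|+\int_u^T\delta_r\,dr\le1_A(\Delta+\Delta')$. By Proposition \ref{prop:linear}, \eqref{eq:samelaw}, (C5) and (C6),
\begin{equation}\label{eq:key}
 \|y^*\|_p+\|S(z)\|_p\le2c\,\|1_A\Delta\|_p\le4c\,\|1_Aw_u^{\xi,f}\|_p .
\end{equation}
Since $z=1_AZ$ on $[u,t]$, we conclude that
\begin{equation}\label{eq:Z}
 \E\Big[1_A\Big(\int_u^t|Z_r|^2dr\Big)^{p/2}\Big]\le(4c)^p\,\E\big[1_A(w_u^{\xi,f})^p\big].
\end{equation}

\medskip\noindent\textbf{The estimate for $Y$.}
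From $1_AY=y+1_A\widetilde Y'$ we get
\[ 1_A\sup_{r\in[u,t]}|Y_r-Y_u|\le2y^*+2\cdot1_AO'. \]
The first term is controlled by \eqref{eq:key}. For the second we use \eqref{eq:samelaw}, \eqref{eq:osc} and
\[
 \|1_AY_t\|_p\le c\,\Big\|1_A\Big(|\xi|+\int_t^T|f(r,0,0)|\,dr\Big)\Big\|_p .
\]
In view of \eqref{eq:growth}, the last inequality is Proposition \ref{prop:linear} for $(1_AY,1_AZ)$ on $[t,T]$, with the same $b$ and with $\delta=1_A|f(\cdot,0,0)|$. Altogether, for some $C\ge(4c)^p$ depending only on $(c,p,T,L_y)$,
\begin{equation}\label{eq:Y}
 \E\Big[1_A\sup_{r\in[u,t]}|Y_r-Y_u|^p\Big]\le C\,\E\big[1_A\big((w_u^{\xi,f})^p+R_u\big)\big].
\end{equation}

\medskip\noindent\textbf{Stopping times.}
Inequalities \eqref{eq:Z} and \eqref{eq:Y} involve only objects on $\Omega$, and they are trivial for $u=t$. Let $\tau:\Omega\to[s,t]$ be a stopping time and let $A\in\cF_\tau$. Choose stopping times $\tau_j\downarrow\tau$, each with finitely many values in $[s,t]$. Applying \eqref{eq:Y} to the sets $A\cap\{\tau_j=u\}\in\cF_u$ and summing over $u$, we get
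\[
 \E\Big[1_A\sup_{r\in[\tau_j,t]}|Y_r-Y_{\tau_j}|^p\Big]
 \le C\,\E\big[1_A\big((w_{\tau_j}^{\xi,f})^p+R_{\tau_j}\big)\big]
 \le C\,\E\big[1_A\big((w_\tau^{\xi,f})^p+R_\tau\big)\big].
\]
The second inequality holds by optional sampling and because $R$ is non-increasing. Let $j\to\infty$ and use Fatou's lemma and the continuity of $Y$. As $A\in\cF_\tau$ is arbitrary, this proves (i). The same argument applied to \eqref{eq:Z} proves (ii). \qed

\section{Appendix: Proof of the linear estimate}

For a predictable $b$ with $\|b\|_\bmo<\infty$, let $U(b)$ be the continuous version of $(\E^{\cF_r}\int_r^T|b_v|^2dv)_{r\in[0,T]}$. It takes values in $[0,\|b\|_\bmo^2]$.

\begin{proof}[Proof of Lemma \ref{lem:fefferman}]
Put $I_r:=\int_0^r|b_v||z_v|\,dv$. By stopping and monotone convergence we may assume that $I$ is bounded. Fubini's theorem and optional projection give
\[ \E\int_0^TI_r^p|b_r|^2dr=\E\int_0^TU(b)_r\,d(I_r^p)\le\|b\|_\bmo^2\,\E I_T^p . \]
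Hence, by the Cauchy--Schwarz and H\"older inequalities,
\begin{align*}
 \E I_T^p=p\,\E\int_0^TI_r^{p-1}|b_r||z_r|\,dr
 &\le p\Big(\E\int_0^TI_r^p|b_r|^2dr\Big)^{1/2}\Big(\E\big[I_T^{p-2}S(z)^2\big]\Big)^{1/2}\\
 &\le p\,\|b\|_\bmo\|I_T\|_p^{p-1}\|S(z)\|_p . \qedhere
\end{align*}
\end{proof}

The next lemma is the reverse H\"older inequality. Chikvinidze and Mania \cite[Lemma 1]{CM} derive this inequality from a bounded positive process $V$ for which $D^qV$ is a local martingale, and they construct $V$ by a fixed point argument. A supermartingale suffices, and then $V$ can be written down, as in the Bellman function method \cite{NTV}. The passage to slices is that of \cite[Theorem 5.25]{GY21}.

\begin{lemma}\label{lem:rh}
Let $p\in(1,\infty)$ and $q=p/(p-1)$, and let $\beta$ be an $\R^d$-valued predictable process with $\sli_n(\beta)<K<\kappa(p)$. Put $a:=(p+1)e^{-q^2K^2}$, so that $a>1$. Then $D_r:=\exp(\int_0^r\beta\,dW-\frac12\int_0^r|\beta|^2dv)$ is a martingale, and for all stopping times $\sigma\le\tau\le T$,
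\begin{equation}\label{eq:rh}
 \E^{\cF_\sigma}(D_\tau/D_\sigma)^q\le\Big(\frac a{a-1}\Big)^n .
\end{equation}
\end{lemma}

\begin{proof}
First let $n=1$, and write $U:=U(\beta)$ and $dU=-|\beta|^2dr+m\,dW$. Put
\[ \Lambda:=e^{-q^2U},\qquad V:=a-\Lambda . \]
Since $0\le U\le K^2$, we have $a-1\le V\le a$ and $V\le p\Lambda$. By It\^o's formula and $q(q-1)=q^2/p$,
\[
 d(D^q)=D^q\Big(\frac{q^2}{2p}|\beta|^2dr+q\beta\,dW\Big),\qquad
 dV=-\Lambda\Big(q^2|\beta|^2+\frac{q^4}2|m|^2\Big)dr+q^2\Lambda m\,dW .
\]
Including the covariation term $q^3D^q\Lambda\,\beta\cdot m$, the drift of $D^qV$ equals
\[
 \frac{q^2}2D^q\Big[\Big(\frac Vp-\Lambda\Big)|\beta|^2-\Lambda|\beta-qm|^2\Big]\le0 .
\]
So $D^qV$ is a positive local supermartingale with bounded initial value, hence a supermartingale. Optional sampling and $a-1\le V\le a$ give \eqref{eq:rh}.

For general $n$, choose a partition $(\tau_k)$ whose slices have BMO-norm less than $K$, and put $\sigma_k:=(\tau_k\vee\sigma)\wedge\tau$. The case $n=1$, applied to $1_{(\tau_{k-1},\tau_k]}\beta$, gives $\E^{\cF_{\sigma_{k-1}}}(D_{\sigma_k}/D_{\sigma_{k-1}})^q\le a/(a-1)$. Successive conditioning proves \eqref{eq:rh}. Taking $\sigma=0$ shows that the family $(D_\tau)_\tau$ is bounded in $L_q$, so $D$ is a martingale.
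\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
We may assume that $X:=|y_T|+\int_u^T\delta_r\,dr$ is in $L_p$. The constants $C_i$ below depend only on $(T,p,L,n,K)$.

\smallskip\noindent\textbf{Step 1: the bound for $y$.}
Write $g=\varepsilon(\delta+L|y|+b|z|)$ with $\varepsilon$ predictable and $|\varepsilon|\le1$. Then $g=\varepsilon\delta+\alpha y+\beta\cdot z$, where $\alpha:=\varepsilon Ly/|y|$ and $\beta:=\varepsilon bz/|z|$, with $0/0:=0$. Set $\beta:=0$ before time $u$. Choose $p_0\in(1,p)$ with $K<\kappa(p_0)$, and let $q_0$ be its conjugate exponent. As $|\beta|\le b$, Lemma \ref{lem:rh} applies to $\beta$ and $p_0$. Put
\[ \Gamma_r:=\exp\int_u^r\alpha_v\,dv,\qquad M_r:=\Gamma_ry_r+\int_u^r\Gamma_v\varepsilon_v\delta_v\,dv . \]
Then $dM=\Gamma z\cdot(dW-\beta\,dr)$, so $DM$ is a local martingale on $[u,T]$. It is a martingale, because $M^*\in L_p\subseteq L_{p_0}$ and, by Doob's inequality, $D^*\in L_{q_0}$. Consequently
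\[
 \Gamma_ry_r=\E^{\cF_r}\Big[\frac{D_T}{D_r}\Big(\Gamma_Ty_T+\int_r^T\Gamma_v\varepsilon_v\delta_v\,dv\Big)\Big].
\]
Since $\Gamma_v/\Gamma_r\le e^{LT}$, H\"older's inequality and \eqref{eq:rh} give $|y_r|\le C_1(\E^{\cF_r}X^{p_0})^{1/p_0}$. Doob's inequality in $L_{p/p_0}$ then yields $\|y^*\|_p\le C_2\|X\|_p$.

\smallskip\noindent\textbf{Step 2: the bound for $z$.}
It\^o's formula for $y^2$ gives
\[ S(z)^2\le(y^*)^2+2y^*\int_u^T|g_r|\,dr+2\Big|\int_u^Ty_rz_r\,dW_r\Big| . \]
By Lemma \ref{lem:fefferman} and \eqref{eq:slices},
\[ \Big\|\int_u^T|g_r|\,dr\Big\|_p\le\|X\|_p+LT\|y^*\|_p+pnK\|S(z)\|_p . \]
By the BDG inequality, the stochastic integral has $L_{p/2}$-norm at most $B_{p/2}\|y^*\|_p\|S(z)\|_p$. Taking $L_{p/2}$-norms and using Step 1, we arrive at
\[ \|S(z)\|_p^2\le C_3\|X\|_p\big(\|X\|_p+\|S(z)\|_p\big). \]
As $\|S(z)\|_p$ is finite, this implies $\|S(z)\|_p\le C_4\|X\|_p$.
\end{proof}

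\end{document}
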